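\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\title{Contraction on average for random walks on $\mathrm{Homeo}(S^1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{Def}[lem]{Definition}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{rem}[lem]{Remark}
\newtheorem*{thm*}{Theorem}
\newtheorem{ass}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\maketitle

\begin{abstract}
Malicet proved that a random walk on $\Homeo(S^1)$ with no invariant probability measure shrinks small arcs exponentially fast. We show that such a walk is topologically conjugate to one which is locally contracting on average, and we determine the optimal constant. No regularity or moment condition is needed. This gives a spectral gap on H\"older functions, and Choi's exponential error bounds at the optimal rate. We also weaken the hypothesis: if no invariant measure, finite or infinite, gives finite positive mass to a closed arc $K$, then small arcs shrink exponentially in the time spent in $K$. Malicet's theorem is the case $K=S^1$. Finally, we treat steps which are not identically distributed. The proofs rest on the Hahn--Banach theorem.
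\end{abstract}

\section{Introduction}
This paper is about the compositions $F_n=f_{n-1}\circ\cdots\circ f_0$ of independent random homeomorphisms of the circle, and about the speed at which they shrink small arcs. When the steps have a common law preserving no probability measure, contraction is the rule. How much is known about it depends on the regularity of the maps.

\medskip
--\underline{Smooth case}: A negative Lyapunov exponent leads to \emph{contraction on average}. For a proximal action, this means that for some $s>0$ and $\gamma<1$,
\begin{equation}\label{lepage}
\E\, d(F_nx,F_ny)^s\leq C\gamma^n d(x,y)^s .
\end{equation}
The estimate is due to Le Page \cite{LP} for projective maps; see Gelfert and Salcedo \cite{GS} for $C^1$ diffeomorphisms. It is the source of spectral gaps and limit theorems, as in the work of Barrientos and Malicet \cite{BM}.

\medskip
--\underline{Continuous case}: Antonov \cite{Ant} measured arcs with a stationary measure of the inverse walk, which turns their length into a martingale. For backward minimal systems this gives a metric which is non-expanding on average \cite{GSt}, but no rate. A rate was obtained by adapting the invariance principle of Ledrappier and Avila--Viana \cite{AV}:

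\begin{thm*}[Malicet {\cite[Theorem A]{Mal}}]
If a random walk on $\Homeo(S^1)$ has no invariant probability measure, there is $q<1$ such that every point almost surely has a neighbourhood $I$ with $\mathrm{diam}(F_nI)\leq q^n$ for all $n$.
\end{thm*}

The strongest refinement we know is due to Choi \cite{Choi}, who uses Gou\"ezel's pivoting technique. For some unspecified $q<1$, outside an event of exponentially small probability in $n$, there is an open set of length at least $1-q^n$ whose image by $F_j$ has length at most $q^j$ for all $j\geq n$. He also lets the laws of the steps vary in a small neighbourhood of a fixed law. Czudek \cite{Cz} points out that \eqref{lepage} is not known without smoothness.

These theorems exclude walks with a finite orbit, and so all walks on $\Homeo([0,1])$. There, contraction is known when a stationary probability measure exists on $(0,1)$ \cite[Corollary 2.13]{Mal}, for symmetric walks \cite{DKNP}, and for special families such as affine recursions \cite{BBE}. See \cite{BBS} for the related uniqueness problem.

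\medskip
We prove that contraction on average always holds after a change of coordinate, with an optimal constant. We then localize the hypothesis of Malicet's theorem, so that it applies to walks with finite orbits, and we remove the assumption of identical distribution.

The idea is that for $0<s<1$ the quantity $(\E Z^s)^{1/s}$ is an infimum of linear functionals of $Z$. The search for a contracted measure thus becomes a convex problem, and the obstruction produced by the Hahn--Banach theorem is an invariant measure. This kind of alternative is familiar from the Collatz--Wielandt formula, and from Tarski's theorem and its analogue for Radon measures \cite{KMR}. A strict convexity gain in the absence of invariant measures is also used in \cite{GKM}, to prove regularity of stationary measures.

\section{Statements of the results}
\subsection{The main theorem}
We write $|A|=\Leb(A)$ for the length of $A\subset S^1=\R/\mathbb{Z}$.
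\begin{Def}
Let $\nu$ be a Borel probability measure on $\Homeo(S^1)$.
\begin{itemize}
\item The \emph{random walk} is $F_n=f_{n-1}\circ\cdots\circ f_0$, where the $f_j$ are independent with law $\nu$.
\item A Borel measure on $S^1$, possibly infinite, is \emph{invariant} if it is preserved by the group $\Gamma$ generated by $\supp\nu$.
\item A \emph{coordinate} is a non-atomic probability measure $\ell$ with full support. Measuring arcs with $\ell$ amounts to conjugating the walk by a homeomorphism sending $\ell$ to $\Leb$. We denote by $d_\ell$ the associated distance.
\item For $0<s<1$, with $\mu$ ranging over probability measures and $A$ over Borel sets,
$$r_s(\nu)=\sup_{\mu}\ \inf_{\mu(A)>0}\ \int\Big(\frac{\mu(fA)}{\mu(A)}\Big)^s d\nu(f).$$
\end{itemize}
\end{Def}

The number $r_s(\nu)$ is invariant under conjugacy.

\begin{thm}\label{main}
Assume that $\nu$ has no invariant probability measure, and let $0<s<1$. Then $r_s(\nu)<1$, and for every $\theta>r_s(\nu)$ there exist $a,\delta>0$ and a coordinate $\ell\geq a\,\Leb$ such that
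\begin{equation}\label{CA}
\int \ell(fI)^s\,d\nu(f)\leq\theta\,\ell(I)^s\qquad\text{for every arc $I$ with }|I|\leq\delta .
\end{equation}
The threshold is optimal: $\nu$ has a topological conjugate for which this conclusion fails for every $\theta<r_s(\nu)$.
\end{thm}

The range of $s$ is also optimal: summing over a partition shows that \eqref{CA} is impossible with $s\geq1$ and $\theta<1$. Malicet's theorem follows from \eqref{CA} by a maximal inequality (Lemma \ref{local}).

Let $P\varphi=\int\varphi\circ f\,d\nu(f)$ be the transfer operator. Recall that the walk is \emph{proximal} if any two points can be brought arbitrarily close by the semigroup generated by $\supp\nu$.

\begin{cor}\label{gap}
Take $\ell$ as in Theorem \ref{main}, with $\theta<1$.
\begin{enumerate}[i)]
\item If the walk is proximal, then \eqref{lepage} holds for the distance $d_\ell$.
\item Suppose that $P^n\varphi$ converges uniformly for every continuous $\varphi$, and call the limit $\Pi\varphi$. Then $P^n\to\Pi$ exponentially fast in operator norm on the space of $s$-H\"older functions for $d_\ell$. This space contains the usual $s$-H\"older functions.
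\end{enumerate}
\end{cor}

By \cite[Theorem C]{Mal}, the hypothesis of ii) holds for aperiodic walks, in particular for minimal ones. The change of coordinate in i) is necessary: for the usual distance, \eqref{lepage} fails at $n=1$ as soon as an atom of $\nu$ is not Lipschitz.

\subsection{Walks which may have invariant measures}
The next theorem makes no global assumption on $\nu$.

\begin{thm}\label{visits}
Let $\nu$ be any probability measure on $\Homeo(S^1)$, and let $K$ be a closed arc or the whole circle. Assume that no invariant measure $\mu$ satisfies $0<\mu(K)<\infty$. Then there is $c>0$ such that every $x\in S^1$ almost surely has a neighbourhood $I$ with
$$|F_nI|\leq e^{-cT_n}\quad\text{for all }n,\qquad\text{where }T_n=\#\{j<n: F_jx\in K\}.$$
\end{thm}

For $K=S^1$ this is Malicet's theorem. For a walk on $\Homeo([0,1])$, the hypothesis holds whenever there is no non-zero invariant Radon measure on $(0,1)$ and the interior of $K\subset(0,1)$ meets every $\Gamma$-orbit in $(0,1)$. No symmetry or stationary probability measure is required.

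One cannot replace $T_n$ by $n$. For the recurrent affine recursions $x\mapsto a_nx+b_n$ with $\E\log a_n=0$ studied in \cite{BBE}, the theorem applies, but $|F_nI|=e^{o(n)}$ at the return times to $K$.

\subsection{The optimal rate of contraction}
Let $H(\cdot\,|\,\cdot)$ denote relative entropy. The Furstenberg entropy of a stationary probability measure $\mu=\int f_*\mu\,d\nu(f)$, and its minimal value, are
$$h(\mu)=\int H(f_*\mu\,|\,\mu)\,d\nu(f),\qquad h_\nu=\inf_{\mu\text{ stationary}}h(\mu)\in[0,\infty].$$
Let $p$ be the least integer such that, for any $p+1$ disjoint closed arcs $I_0,\dots,I_p$, we have $\min_i|F_nI_i|\to0$ in probability.

\begin{thm}\label{rate}
Assume that $\nu$ has no invariant probability measure. Then $p<\infty$ and $h_\nu=\sup_{0<s<1}\big(-\frac1s\log r_s(\nu)\big)>0$. For $0<c<h_\nu$ the following hold.
\begin{enumerate}[i)]
\item Every point almost surely has a neighbourhood $I$ with $|F_nI|\leq e^{-cn}$ for all $n$.
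\item There are $C,\kappa>0$ such that for every $n$, with probability at least $1-Ce^{-\kappa n}$, some union $B$ of at most $p$ open arcs of length at most $e^{-\kappa n}$ satisfies
$$|F_j(S^1\setminus B)|\leq e^{-cj}\quad\text{for all }j\geq n.$$
\end{enumerate}
For $c>h_\nu$, both assertions fail for some topological conjugate of $\nu$.
\end{thm}

Assertion i) can be read off from the proof in \cite{Mal}. Assertion ii) is Choi's bound with the best rate that is valid on the whole conjugacy class. By the definition of $p$, it is false with fewer arcs.

\subsection{Steps which are not identically distributed}
An \emph{invariant family} for a sequence of laws $(\nu_n)_{n\geq0}$ is a sequence of probability measures $\mu_n$ on $S^1$ with $f_*\mu_n=\mu_{n+1}$ for $\nu_n$-almost every $f$. By averaging, a constant sequence has one exactly when it has an invariant probability measure. We give sequences of laws the product of the weak topologies.

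\begin{thm}\label{nonstat}
Let $\Sigma$ be a compact set of sequences of laws, none of which has an invariant family. There exist an open set $\mathcal U\supset\Sigma$, an integer $k$ and $c,C,\kappa>0$ with the following property. If the $f_n$ are independent with laws $\nu_n$, and $(\nu_{n+j})_{j\geq0}\in\mathcal U$ for every $n$, then assertions i) and ii) of Theorem \ref{rate} hold, with $k$ in place of $p$.
\end{thm}

Choi's perturbative result corresponds to a single constant sequence. The theorem also covers arbitrary sequences in a compact set of laws with ``no deterministic images'' of measures, the condition used by Gorodetski and Kleptsyn for matrix products \cite{GK}. We do not claim that the rates in Theorems \ref{visits} and \ref{nonstat} are optimal.

\subsection{Scheme of the paper}
\begin{itemize}
\item Section \ref{dual} constructs measures which are contracted on average.
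\item Section \ref{systems}, which can be read independently, draws the dynamical consequences of having such measures.
\item Section \ref{proofs} proves the theorems and their optimality.
\end{itemize}

\section{A duality principle}\label{dual}
In this section $X$ is a compact metric space, $\nu$ is a probability measure on $\Homeo(X)$, and $s\in(0,1)$ is fixed. We define $r_s(\nu)$ as above. We write $\mu(\varphi)=\int\varphi\,d\mu$ and $f^*\mu(A)=\mu(fA)$. For a function $Z\geq0$ of $f$ we put $\|Z\|_s=(\int Z^sd\nu)^{1/s}$.

\subsection{Weights and test operators}
Let $t=s/(1-s)$. A \emph{weight} is a Borel function $w$ on $\Homeo(X)$, bounded above and below by positive constants, with $\int w^{-t}d\nu\leq1$.

\begin{lem}\label{holder}
For every weight $w$ and every $Z\geq0$, we have $\|Z\|_s\leq\int wZ\,d\nu$. If $Z$ is bounded, then $\|Z\|_s=\inf_w\int wZ\,d\nu$, and continuous weights suffice when $Z$ is continuous.
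\end{lem}
\begin{proof}
Apply H\"older's inequality to $Z^s=(wZ)^sw^{-s}$. Conversely, the weight $w=(Z+\ep)^{s-1}\|Z+\ep\|_s^{1-s}$ gives $\int wZ\,d\nu\leq\|Z+\ep\|_s$.
\end{proof}

In particular $\|\cdot\|_s$ is superadditive. We will often use that, for bounded $Z$, we have $\|Z\|_s<\int Z\,d\nu$ unless $Z$ is almost surely constant.

Call a probability measure $\mu$ \emph{$(s,\lambda)$-subinvariant} if $\|\mu(fA)\|_s\geq\lambda\mu(A)$ for all Borel sets $A$. This is equivalent to
\begin{equation}\label{sub}
\|\mu(\varphi\circ f^{-1})\|_s\geq\lambda\,\mu(\varphi)\qquad\text{for all continuous }\varphi\geq0.
\end{equation}
Indeed, one passes from sets to functions by superadditivity and approximation by simple functions. One passes from functions to closed sets by decreasing limits, and then to Borel sets by inner regularity. Condition \eqref{sub} is closed in $(\mu,\lambda)$. Hence $r_s(\nu)^{1/s}$ is the largest $\lambda$ for which an $(s,\lambda)$-subinvariant measure exists.

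\begin{lem}\label{one}
If $\nu$ has no invariant probability measure, then $r_s(\nu)<1$.
\end{lem}
\begin{proof}
Otherwise some $\mu$ is $(s,1)$-subinvariant, so that $\int\mu(fA)\,d\nu\geq\|\mu(fA)\|_s\geq\mu(A)$ for all $A$. Comparing with $X\setminus A$, we see that these are equalities. Hence $\mu(fA)=\mu(A)$ almost surely, and $\mu$ is invariant.
\end{proof}

\begin{Def}
A \emph{test operator} for $\nu$ is an operator on $C(X)$ of the form
$$L\varphi(y)=\sum_i\int w_i(f)\,(\pi_i\varphi)(f^{-1}y)\,d\nu(f),$$
where the sum is finite, the $w_i$ are weights, and the $\pi_i\geq0$ are continuous functions with $\sum_i\pi_i=1$.
\end{Def}

Such an operator preserves strict positivity. Its adjoint is
$$L^*\beta(A)=\sum_i\int w_i(f)\Big(\int_A\pi_i\,df^*\beta\Big)d\nu(f),$$
and it sends non-atomic measures to non-atomic measures. By Lemma \ref{holder}, for every Borel set $A$ and every countable sum $\beta$ of finite measures,
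\begin{equation}\label{key}
\Big(\sum_i\inf_A\pi_i\Big)\,\|\beta(fA)\|_s\leq L^*\beta(A).
\end{equation}
The first factor tends to $1$ uniformly as the diameter of $A$ tends to $0$.

\begin{lem}\label{convex}
Given test operators $L,L'$ and continuous functions $b,b'>0$, there is a test operator $L''$ with $L''(b+b')=Lb+L'b'$.
\end{lem}
\begin{proof}
Use the weights of $L$ and $L'$, with the functions $\pi_ib/(b+b')$ and $\pi_i'b'/(b+b')$.
\end{proof}

\subsection{The principle}
\begin{prop}\label{principle}
Let $\theta>r_s(\nu)$. There is $\delta>0$ such that every finite measure $m$ on $X$ is dominated by a finite measure $\beta\geq m$ satisfying
$$\int\beta(fA)^s\,d\nu(f)\leq\theta\,\beta(A)^s$$
for all Borel sets $A$ of diameter at most $\delta$. If $m$ is non-atomic, so is $\beta$.
\end{prop}
\begin{proof}
Choose $\lambda>0$ with $r_s(\nu)<\lambda^s<\theta$. By Lemma \ref{convex}, the functions $Lb-\lambda b$, where $L$ is a test operator and $b>0$ is continuous, form a convex cone in $C(X)$.

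Suppose that this cone contains no everywhere negative function. Separating it from the open cone of negative functions gives a probability measure $\mu$ with $\mu(Lb)\geq\lambda\mu(b)$ for all $L$ and $b$. For operators with a single term, this reads
$$\int w(f)\,\mu(b\circ f^{-1})\,d\nu(f)\geq\lambda\,\mu(b).$$
Taking the infimum over $w$ gives \eqref{sub}, which contradicts $\lambda^s>r_s(\nu)$.

Hence $Lb\leq\lambda'b$ for some $L$, some $b>0$ and some $\lambda'<\lambda$. Put
$$\beta=\sum_{n\geq0}\lambda^{-n}(L^*)^nm .$$
This measure is finite because $m(L^nb)\leq(\lambda')^nm(b)$. It satisfies $\beta\geq m$ and $L^*\beta\leq\lambda\beta$, and it is non-atomic if $m$ is. Choose $\delta$ so that the first factor in \eqref{key} is at least $\lambda\theta^{-1/s}$ on sets of diameter at most $\delta$.
\end{proof}

\subsection{A local version}
We now take $X=S^1$.

\begin{prop}\label{localprinciple}
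Under the hypothesis of Theorem \ref{visits}, there exist $\theta,\delta\in(0,1)$ and a non-atomic Borel measure $\beta\geq\Leb$, finite on a neighbourhood of $K$, such that every arc $I$ with $\beta(I)\leq\delta$ satisfies
$$\int\beta(fI)^s\,d\nu(f)\leq\begin{cases}\theta\,\beta(I)^s&\text{if }I\cap K\neq\emptyset,\\ \beta(I)^s&\text{otherwise.}\end{cases}$$
\end{prop}
\begin{proof}
We work with the lazy law $\tilde\nu=\frac12(\nu+\delta_{\id})$. Weights, test operators and $\|\cdot\|_s$ refer to $\tilde\nu$ throughout the proof.

\smallskip
\emph{Step 1: an invariant open set.} Let $W=\bigcup_{g\in\Gamma}g(\mathrm{int}\,K)$. Then $K\subset W$. Otherwise some orbit would meet $K$ in endpoints only, and the counting measure on that orbit would contradict the hypothesis. Moreover $W$ carries no non-zero invariant Radon measure, since such a measure would give $K$ finite positive mass. Fix $\chi\in C_c(W)$ with $0\leq\chi\leq1$ and $\chi=1$ on a neighbourhood of $K$.

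\smallskip
\emph{Step 2: a cone.} Let $\varphi\geq0$ be Lipschitz with compact support in $W$, and let $w$ be a weight equal to $1$ outside a compact subset of $\supp\tilde\nu$. Put
$$u_{w,\varphi}=\int(w(f)-1)\,\varphi\circ f^{-1}\,d\tilde\nu(f)\in C_c(W).$$
Let $\mathcal D$ be the convex cone generated by these functions and by the non-negative elements of $C_c(W)$. We claim that
\begin{equation}\label{unit}
C_c(W)=\R\chi+\mathcal D.
\end{equation}

Call a non-negative $\psi\in C_c(W)$ \emph{dominated} if $C\chi-\psi\in\mathcal D$ for some $C\geq0$. Let $V$ be the open set of points at which some dominated function is positive. It contains $K$. By compactness, every non-negative $\psi$ with compact support in $V$ is dominated. So \eqref{unit} will follow if $V$ is $\Gamma$-invariant, since then $V=W$.

For a compact set $E\subset\supp\tilde\nu$, put $\varphi_E=\int_E\varphi\circ f^{-1}d\tilde\nu$. Let $E,E'$ be disjoint compact sets of positive measure. For small $\ep>0$, the function equal to $2$ on $E$, to $1-\ep$ on $E'$ and to $1$ elsewhere is a weight. Hence $\varphi_E-\ep\varphi_{E'}\in\mathcal D$. By symmetry, $\varphi_E$ is dominated if and only if $\varphi_{E'}$ is.

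Now let $x\in W$ and $g\in\supp\nu\setminus\{\id\}$. Take for $\varphi$ a small bump at $x$, take $E=\{\id\}$, and take $E'$ in a small neighbourhood of $g$. Then $\varphi_E$ is positive at $x$ and supported near $x$, while $\varphi_{E'}$ is positive at $gx$ and supported near $gx$. So $x\in V$ if and only if $gx\in V$. This proves \eqref{unit}.

\smallskip
\emph{Step 3: $-\chi\in\mathcal D$.} Suppose not. Then the functional $C\chi\mapsto C$ is non-negative on $\R\chi\cap\mathcal D$. By \eqref{unit} and the M.~Riesz extension theorem, it extends to a linear functional on $C_c(W)$ which is non-negative on $\mathcal D$. The extension is a non-zero Radon measure $\mu$ on $W$ with $\mu(u_{w,\varphi})\geq0$ for all $w,\varphi$.

Fix $\varphi$. The function $Z(f)=\mu(\varphi\circ f^{-1})$ is continuous on $\supp\tilde\nu$. Let $E\subset\supp\tilde\nu$ be a compact set containing $\id$, and let $\tilde\nu_E$ be the conditional measure. A weight for $\tilde\nu_E$, extended by $1$ outside $E$, is a weight for $\tilde\nu$. Hence $\int wZ\,d\tilde\nu_E\geq\int Z\,d\tilde\nu_E$ for all such weights. By Lemma \ref{holder} and strict concavity, $Z$ is almost everywhere constant on $E$, and its value is $Z(\id)$. By tightness and continuity, $Z=Z(\id)$ on $\supp\tilde\nu$. Thus $\mu$ is invariant, contrary to Step 1.

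\smallskip
\emph{Step 4: the measure.} By Step 3, some finite sum satisfies $\sum_{i\geq1}u_{w_i,\varphi_i}\leq-\chi$. Choose $\eta\in(0,1)$ with $2\eta\sum\varphi_i\leq1$. Put $\pi_i=2\eta\varphi_i$, $\pi_0=1-\sum_{i\geq1}\pi_i$ and $w_0=1$. The resulting test operator satisfies $L1\leq1-2\eta\chi$.

The positive operator $R=(1+\eta\chi)L$ then satisfies $R1\leq1-\eta\chi$. Telescoping gives $\eta\sum_{n\geq0}R^n\chi\leq1$. Put
$$\alpha=\sum_{n\geq0}(R^*)^n\Leb,\qquad\beta=(1+\eta\chi)\alpha .$$
These measures are non-atomic and dominate $\Leb$. They are finite near $K$ because $\alpha(\chi)\leq1/\eta$. Moreover $\alpha=\Leb+L^*\beta$.

Let $\tau$ be the sum of the Lipschitz constants of the $\pi_i$. Choose $\delta\in(0,1)$ with $\tau\delta<1$ and $\chi=1$ on the $\delta$-neighbourhood of $K$. If $\beta(I)\leq\delta$, then $|I|\leq\alpha(I)\leq\delta$, and \eqref{key} gives
$$(1-\tau|I|)\,\|\beta(fI)\|_s\leq L^*\beta(I)=\alpha(I)-|I|\leq(1-\tau|I|)\,\alpha(I).$$
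Returning to $\nu$, we get $\frac12\beta(I)^s+\frac12\int\beta(fI)^sd\nu\leq\alpha(I)^s$. Finally $\alpha(I)\leq\beta(I)$, and $\alpha(I)=\beta(I)/(1+\eta)$ when $I$ meets $K$. The proposition follows with $\theta=2(1+\eta)^{-s}-1$.
\end{proof}

\subsection{A non-stationary version}
\begin{prop}\label{nsprinciple}
Let $\Sigma$ be as in Theorem \ref{nonstat}. There exist an open set $\mathcal U\supset\Sigma$, numbers $\theta,\delta\in(0,1)$ and $M\geq1$ with the following property. If all shifts of $(\nu_n)$ lie in $\mathcal U$, there are non-atomic measures $\beta_n\geq\Leb$, of mass at most $M$, such that
$$\int\beta_{n+1}(fI)^s\,d\nu_n(f)\leq\theta\,\beta_n(I)^s\qquad\text{whenever }|I|\leq\delta.$$
\end{prop}
\begin{proof}
In this proof all weights are continuous. Fix $\sigma=(\sigma_j)\in\Sigma$. The relation ``$f_*\mu=\mu'$ for all $f\in\supp\sigma_j$'' is closed. By a diagonal argument, there is therefore $N\geq1$ such that $\sigma_0,\dots,\sigma_{N-1}$ has no invariant family $\mu_0,\dots,\mu_N$.

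We claim that there are test operators $L_j$ for $\sigma_j$ with
\begin{equation}\label{block}
\max\,(L_{N-1}\cdots L_01)<1.
\end{equation}
The set of all functions $L_{N-1}\cdots L_01$ is convex, by Lemma \ref{convex} applied $N$ times. If the claim fails, separation gives a probability measure $\mu_N$ for which all these functions have integral at least $1$. Define $\mu_j=\int f^*\mu_{j+1}\,d\sigma_j(f)$ by descending induction.

Fix $j<N$ and a continuous $\varphi$ with $0\leq\varphi\leq1$. For $i\neq j$, take the operator $L_i$ with the single weight $1$. For $L_j$, take the functions $\varphi,1-\varphi$ with weights $w,1$. With $Z(f)=\mu_{j+1}(\varphi\circ f^{-1})$, we obtain $\int(w-1)Z\,d\sigma_j\geq0$ for every $w$. By Lemma \ref{holder}, $Z$ is almost surely constant, hence equal to $\mu_j(\varphi)$. So $f^*\mu_{j+1}=\mu_j$ almost surely. This contradicts the choice of $N$ and proves the claim.

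Multiplying the weights by a constant slightly larger than $1$, we may assume that $\int w^{-t}d\sigma_j<1$ for each of them while keeping \eqref{block}. Keep the weights and the $\pi_i$ fixed, and let the laws vary. The number $L_{N-1}\cdots L_01(y)$ is the integral of a bounded continuous function of $(f_0,\dots,f_{N-1},y)$, so it is jointly continuous in the laws and in $y$. The same data therefore define test operators satisfying \eqref{block}, with a uniform bound, on an open neighbourhood of $\sigma$. Let $\mathcal U$ be a finite union of such neighbourhoods covering $\Sigma$.

Given $(\nu_n)$, cut the time axis into consecutive blocks, using at the start of each block a neighbourhood containing the current shift. We obtain test operators $L_n$ for $\nu_n$, built from a fixed finite set of weights and functions $\pi_i$. The norm of a positive operator is the maximum of the image of $1$, and the blocks have bounded length. Hence there are $C$ and $\lambda'<1$, independent of $(\nu_n)$, with
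$$L_{n+j-1}\cdots L_n1\leq C(\lambda')^j\qquad\text{for all }n,j.$$
Choose $\lambda\in(\lambda',1)$ and put $\beta_n=\sum_{j\geq0}\lambda^{-j}L_n^*\cdots L_{n+j-1}^*\Leb$. These measures are non-atomic, dominate $\Leb$, have bounded mass, and satisfy $L_n^*\beta_{n+1}\leq\lambda\beta_n$. We conclude by \eqref{key}, for any $\theta\in(\lambda^s,1)$.
\end{proof}

\section{Systems which contract on average}\label{systems}
Throughout this section, the $f_n$ are independent random homeomorphisms of $S^1$ satisfying the following.

\begin{ass}\label{A}
There are $s,\theta,\delta\in(0,1)$, $M\geq1$ and non-atomic measures $\beta_n\geq\Leb$ of mass at most $M$, such that $\E\,\beta_{n+1}(f_nI)^s\leq\theta\beta_n(I)^s$ for all $n$ and all arcs with $|I|\leq\delta$.
\end{ass}

We put $c_0=-\frac1s\log\theta$.

\subsection{Local contractions}
\begin{lem}\label{local}
For every arc $I$ and every $n$,
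$$\Pb\big(\exists j:\ |F_jI|>\delta e^{-c_0j}\big)\leq\frac{\beta_0(I)^s}{\delta^s},\qquad
\E\,\beta_n(F_nI)^s\leq\Big(1+\frac{M^s}{\delta^s}\Big)\beta_0(I)^s .$$
Consequently, every point almost surely has a neighbourhood $I$ with $|F_jI|\leq\delta e^{-c_0j}$ for all $j$.
\end{lem}
\begin{proof}
Stop the process $\theta^{-j}\beta_j(F_jI)^s$ at the first time $j$ with $|F_jI|>\delta e^{-c_0j}$. The stopped process is a non-negative supermartingale, and it exceeds $\delta^s$ if it stops. The maximal inequality gives the first bound. For the second, use the supermartingale on the event that it has not stopped by time $n$, and the bound $M^s$ on the complement. The last assertion follows by shrinking $I$ to a point, since $\beta_0$ has no atom.
\end{proof}

\subsection{Global contractions}
\begin{prop}\label{stair}
Let $0<c<c_0$. Then assertion ii) of Theorem \ref{rate} holds with some integer $k$ in place of $p$. The constants $k,C,\kappa$ depend only on $c,s,\theta,\delta,M$.
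\end{prop}
\begin{proof}
Put $\Lambda=M^s/(\theta\delta^s)>1$ and $D_j(J)=\#\{i<j:|F_iJ|>\delta\}$. For every arc $J$, the process
$$Y_j(J)=\theta^{-j}\Lambda^{-D_j(J)}\beta_j(F_jJ)^s$$
is a supermartingale. Indeed, when $|F_jJ|>\delta$ we have $\beta_{j+1}(F_{j+1}J)^s\leq M^s\leq\theta\Lambda\,\beta_j(F_jJ)^s$, and otherwise Assumption \ref{A} applies.

Choose $\ep\in(0,1)$ and $\kappa>0$ with $\ep\log\Lambda+2\kappa<s(c_0-c)$. It suffices to treat large $n$. Cut the circle into $N=\lceil e^{\kappa n}\rceil$ equal arcs, called cells. By the maximal inequality, with probability at least $1-e^{-\kappa n}$,
\begin{equation}\label{doob}
\sup_j\sum_{J\text{ cell}}Y_j(J)\leq NM^se^{\kappa n}\leq2M^se^{2\kappa n}.
\end{equation}
Call a cell \emph{good} if $D_n(J)\leq\ep n$, and \emph{bad} otherwise. At each time, at most $1/\delta$ cells have an image longer than $\delta$. So there are at most $k=\lfloor1/(\ep\delta)\rfloor$ bad cells.

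Assume \eqref{doob}. Let $j\geq n$, and suppose that $D_j(J)\leq\ep n$ for every good cell, as is the case for $j=n$. Then, for large $n$,
$$\Big(\sum_{J\text{ good}}|F_jJ|\Big)^s\leq\sum_{J\text{ good}}|F_jJ|^s\leq2M^s\theta^j\Lambda^{\ep n}e^{2\kappa n}\leq e^{-scj}\leq\delta^s .$$
In particular $D_{j+1}(J)=D_j(J)$ for every good cell. By induction, the estimate holds for all $j\geq n$. Take for $B$ the union of the interiors of the bad cells.
\end{proof}

\subsection{The number of exceptional arcs}
Suppose now that the $f_n$ are identically distributed and that $\beta_n=\beta$ for all $n$. Proposition \ref{stair} gives $p\leq k$, because for large $n$ each arc of $B$ meets at most one of $k+1$ given disjoint closed arcs. For a tuple $\mathbf I=(I_0,\dots,I_p)$ of non-degenerate arcs with disjoint interiors, put $\Phi(\mathbf I)=\min_i\beta(I_i)^s$.

\begin{lem}\label{tuple}
There are $C$ and $\gamma\in(0,1)$ such that $\E\,\Phi(F_n\mathbf I)\leq C\gamma^n\Phi(\mathbf I)$ for all $n$ and $\mathbf I$.
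\end{lem}
\begin{proof}
We first show that $\ep_n=\sup_{\mathbf I}\E\,\Phi(F_n\mathbf I)$ tends to $0$. Given $\eta>0$, take a finite grid whose cells have $\beta$-measure at most $\eta$. Let $I_i'$ be the largest closed arc with endpoints in the grid contained in the interior of $I_i$; it may be empty. The rest of $I_i$ consists of at most two arcs of measure at most $\eta$. By Lemma \ref{local},
$$\E\,\Phi(F_n\mathbf I)\leq\E\min_i\beta(F_nI_i')^s+2(p+1)(1+M^s\delta^{-s})\,\eta^s .$$
The $I_i'$ are disjoint and range over a finite set. The first term therefore tends to $0$ uniformly in $\mathbf I$, by the definition of $p$ and because $\beta$ has no atom. Hence $\ep_n\to0$.

Let $\gamma_n=\sup_{\mathbf I}\E\,\Phi(F_n\mathbf I)/\Phi(\mathbf I)$. If $\Phi(\mathbf I)\leq\delta^s$, then Assumption \ref{A}, applied to the arc realizing the minimum, gives $\E\,\Phi(f_0\mathbf I)\leq\theta\Phi(\mathbf I)$. Treating the case $\Phi(\mathbf I)>\delta^s$ with $\ep_{n+1}$, we get
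$$\gamma_{n+1}\leq\max(\theta\gamma_n,\ \delta^{-s}\ep_{n+1}),\qquad\gamma_0=1 .$$
So $\gamma_n\to0$. Since $\gamma_{n+n'}\leq\gamma_n\gamma_{n'}$, the decay is exponential.
\end{proof}

\begin{prop}\label{exact}
In this setting, Proposition \ref{stair} holds with $k=p$, for constants $C,\kappa$ depending on the walk.
\end{prop}
\begin{proof}
We keep the notation of its proof, and put $n'=\lfloor\ep n\rfloor$. Call a cell $J$ \emph{heavy} if $\beta(F_{n'}J)^s>\gamma^{n'/2}$. By Lemma \ref{tuple} and Markov's inequality, the probability that $p+1$ cells are heavy is $O(N^{p+1}\gamma^{n'/2})$.

By Lemma \ref{local}, applied from time $n'$, the probability that some cell which is not heavy has $|F_jJ|>\delta$ for some $j\geq n'$ is at most $N\delta^{-s}\gamma^{n'/2}$. If $\kappa$ is small enough, both probabilities are $O(e^{-\kappa n})$. Outside these two events, every bad cell is heavy, so at most $p$ cells are bad.
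\end{proof}

\section{Proof of the main results}\label{proofs}
\subsection{Contraction on average}
\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{one} gives $r=r_s(\nu)<1$. Apply Proposition \ref{principle} with $m=\Leb$, and normalize $\beta$ to obtain $\ell$.

For optimality we may assume $r>0$. Let $\mu$ be $(s,r^{1/s})$-subinvariant. By iteration, $\E\,\mu(F_nA)^s\geq r^n\mu(A)^s$. As $\mu$ may have atoms, we smooth it.

For each $n\geq1$, take a partition $\mathcal P_n$ into equal arcs, and let $\tilde I$ be the union of $I\in\mathcal P_n$ and its two neighbours. Choose first $\mathcal P_n$ fine enough, and then $\ep_n>0$ small enough, so that the following event $E_n$ has probability at least $1-r^n/2$: for all $I\in\mathcal P_n$, we have $|F_j\tilde I|\leq1/n$ for $j<n$, and $F_n\tilde I$ contains the $\ep_n$-neighbourhood of $F_nI$.

Let $u_n$ be the uniform law on $[-\ep_n,\ep_n]$, and let $m$ be the coordinate proportional to $\Leb+\sum_nn^{-2}\mu*u_n$. On $E_n$ we have $\mu(F_nI)\leq Cn^2m(F_n\tilde I)$.

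Suppose that the conclusion of the theorem holds, for some $\theta$, for the conjugate defined by $m$. That is, some coordinate $\ell\geq am$ satisfies \eqref{CA} on short arcs. For large $n$, iteration gives $\E[\ell(F_n\tilde I)^s\mathbf 1_{E_n}]\leq\theta^n\ell(\tilde I)^s$. The variable
$$S=\sum_{I\in\mathcal P_n}\mu(I)^{1-s}\mu(F_nI)^s$$
satisfies $\E S\geq r^n$, and $S\leq1$ by H\"older's inequality. Therefore
$$\tfrac12r^n\leq\E[S\mathbf 1_{E_n}]\leq C'n^{2s}\theta^n\sum_{I\in\mathcal P_n}\mu(I)^{1-s}\ell(\tilde I)^s\leq3^sC'n^{2s}\theta^n ,$$
which forces $\theta\geq r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{gap}]
Assumption \ref{A} holds with $\beta=\ell/a$.

i) By \cite[Theorem E]{Mal}, a proximal walk without a common fixed point satisfies $d(F_nx,F_ny)\to0$ almost surely, for all $x,y$. Thus $p=1$. Apply Lemma \ref{tuple} to the two arcs with endpoints $x$ and $y$.

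ii) Let $[\varphi]$ be the $s$-H\"older seminorm for $d_\ell$, and $\|\varphi\|=[\varphi]+\|\varphi\|_\infty$. Applying \eqref{CA} to the pairs with $d_\ell(x,y)\leq a\delta$ gives $[P\varphi]\leq\theta[\varphi]+2(a\delta)^{-s}\|\varphi\|_\infty$. Hence
$$\|P^n\varphi\|\leq\theta^n\|\varphi\|+C\|\varphi\|_\infty .$$
The operators $Q_n=P^n-\Pi$ are therefore uniformly bounded, and they satisfy $Q_{n+n'}=Q_nQ_{n'}=P^nQ_{n'}$. By the Arzel\`a--Ascoli theorem, $\|Q_n\varphi\|_\infty\to0$ uniformly on $\{\|\varphi\|\leq1\}$. The displayed inequality, applied to $Q_n\varphi$, gives $\|Q_{2n}\|\to0$. By submultiplicativity the decay is exponential. The last assertion follows from $d_\ell\geq a\,d$.
\end{proof}

\begin{rem}
Let $X$ be a continuum of finite length, and let $m$ be its one-dimensional Hausdorff measure. Then $X$ is locally connected, and connected Borel sets satisfy $\mathrm{diam}(A)\leq m(A)$. Proposition \ref{principle} and the proof of Lemma \ref{local} thus extend Malicet's theorem to $\Homeo(X)$.
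\end{rem}

\subsection{Walks with invariant measures, and varying laws}
\begin{proof}[Proof of Theorem \ref{visits}]
Take $\beta,\theta,\delta$ from Proposition \ref{localprinciple}, with $s=\frac12$. Suppose first that $x\in K$, and let $I$ be an arc containing $x$ in its interior. Stop the process $\theta^{-T_n}\beta(F_nI)^s$ when it first exceeds $\delta^s$. Before that time $\beta(F_nI)\leq\delta$, and $F_nI$ meets $K$ whenever $F_nx\in K$. So the stopped process is a supermartingale.

It stops with probability at most $(\beta(I)/\delta)^s$, which tends to $0$ as $I$ shrinks to $x$. If it never stops, then $|F_nI|\leq\delta\,\theta^{T_n/s}$ for all $n$. This is the claim, with $c=-\frac1s\log\theta$.

For general $x$, apply this from the first time the orbit enters $K$, using the Markov property. Up to that time $T_n=0$ and the bound is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonstat}]
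Proposition \ref{nsprinciple} gives Assumption \ref{A} with uniform constants. Apply Lemma \ref{local} and Proposition \ref{stair}.
\end{proof}

\subsection{The optimal rate}
We use standard properties of relative entropy. It is jointly convex, lower semicontinuous and invariant under homeomorphisms, and it is the increasing limit of its values on a refining sequence of finite partitions generating the Borel sets. Moreover, a random probability measure $\xi$ with mean $\bar\xi$ satisfies
\begin{equation}\label{pyth}
\E H(\xi\,|\,\zeta)=\E H(\xi\,|\,\bar\xi)+H(\bar\xi\,|\,\zeta)
\end{equation}
for every probability measure $\zeta$.

Given $\mu$, put $\mu_n=\E\,(F_n)_*\mu$. Applying \eqref{pyth} with $\xi=(F_j)_*\mu$ and $\zeta=f_j^*\mu_{j+1}$, conditionally on $f_j$, we get by induction
\begin{equation}\label{chain}
\E H\big((F_n)_*\mu\,|\,\mu_n\big)=\sum_{j<n}\int H(f_*\mu_j\,|\,\mu_{j+1})\,d\nu(f).
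\end{equation}

\begin{proof}[Proof of Theorem \ref{rate}]
Let $c_*=\sup_s\big(-\frac1s\log r_s(\nu)\big)$, which is positive by Lemma \ref{one}. For $0<c<c_*$, Theorem \ref{main} gives Assumption \ref{A} with $c_0>c$. Then $p<\infty$, and i) and ii) follow from Lemma \ref{local} and Proposition \ref{exact}.

We now show that $h_\nu\leq c_*$, and that i) and ii) fail for some conjugate when $c>h_\nu$. Since $c_*$ is a conjugacy invariant, the second fact gives $c_*\leq h_\nu$, which will finish the proof.

\smallskip
\emph{The inequality $h_\nu\leq c_*$.} Assume $c_*<\infty$. For each $s$ there is an $(s,e^{-c_*})$-subinvariant measure. Since $\|\cdot\|_s$ increases with $s$ and \eqref{sub} is closed, a weak limit $\mu$ of these measures as $s\to0$ is $(s,e^{-c_*})$-subinvariant for all $s$. Iterating, and then letting $s\to0$, we get
$$\E\log\mu(F_nA)\geq\log\mu(A)-nc_* .$$
Multiply by $\mu(A)$, sum over a finite partition, and refine the partition. This gives $\E H((F_n)_*\mu\,|\,\mu)\leq nc_*$. By \eqref{pyth}, \eqref{chain} and convexity,
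$$\int H\Big(f_*\frac1n\sum_{j<n}\mu_j\ \Big|\ \frac1n\sum_{j<n}\mu_{j+1}\Big)d\nu(f)\leq c_* .$$
Along a subsequence, both averages converge to the same stationary measure. Its entropy is at most $c_*$, by lower semicontinuity and Fatou's lemma.

\smallskip
\emph{Optimality.} Let $\mu$ be stationary with $h(\mu)<c$. It has no atom, since its atoms of maximal mass would form a finite invariant set. Consider the conjugate defined by the coordinate $\frac12(\mu+\Leb)$, and put
$$\rho(I)=\liminf_{n\to\infty}\Big(-\frac1n\log\mu(F_nI)\Big)\geq0 .$$
Suppose that i) or ii) holds for this conjugate. Then almost surely, $\mu$-almost every $x$ has a neighbourhood $I$ with $\rho(I)\geq c$. For ii), this follows from the Borel--Cantelli lemma, because the $\mu$-measure of the closure of $B$ tends to $0$.

On the other hand, for a finite partition $\mathcal P$ into arcs, \eqref{chain} gives
$$\sum_{I\in\mathcal P}\mu(I)\,\E\log\frac{\mu(I)}{\mu(F_nI)}\leq\E H\big((F_n)_*\mu\,|\,\mu\big)=n\,h(\mu).$$
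By Fatou's lemma, $\sum_{I\in\mathcal P}\mu(I)\,\E\rho(I)\leq h(\mu)$. Letting the mesh of $\mathcal P$ tend to $0$ and using Fatou's lemma again, we get $c\leq h(\mu)$, a contradiction.
\end{proof}

\end{document}
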